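\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sg}{\mathfrak g}

\title{A short proof of the weak $(1,1)$ inequality\\
for the Poisson $g$-function on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Li, J.~Li and J.~Li proved that the full Poisson $g$-function is of
weak type $(1,1)$ on every complete Riemannian manifold, with constant
$2.0697\ldots$. We give a short proof that uses no maximal function, no
ergodic theorem and no decomposition of the data. We bound a Green
potential by the law of cosines, take the maximum of three explicit
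subsolutions, and integrate. The proof gives the smaller constant
$\sqrt\pi=1.772\ldots$.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth, second-countable, complete Riemannian manifold without
boundary. Let $\mu$ be its volume measure, $\Delta=d^*d\ge0$ its Laplacian,
and $P_t=e^{-t\sqrt\Delta}$. On $M_+=(0,\infty)\times M$ write
\[
 D=(\partial_t,d),\qquad L=\partial_t^2-\Delta .
\]
For real $f\in L^1(M)$ put $U(t,x)=P_tf(x)$ and
\[
 \sg(f)(x)=\Bigl(\int_0^\infty |DU(t,x)|^2\,t\dd t\Bigr)^{1/2}.
\]

\paragraph{Previous results.}
The theory of $\sg$ on $\mathbb R^n$ is due to Stein \cite{Stein58}.
Coulhon, Duong and Li \cite{CDL} proved $L^p$ bounds for $1<p\le2$ on every
complete manifold. They obtained weak type $(1,1)$ under volume doubling
and a heat kernel upper bound. Li, Li and Li \cite[Theorem~1.1]{LLL} removed
these assumptions and proved
\begin{equation}\label{eq:old}
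 \lambda\,\mu\{\sg(f)>\lambda\}\le 2\sqrt{C_P}\,\|f\|_1,
 \qquad 2\sqrt{C_P}=2.0697\ldots .
\end{equation}
Here $C_P>1$ is their weak-type constant for the Poisson maximal function.
To our knowledge, theirs is the only proof and the best constant known in
this generality. For Riesz transforms, universal weak-type bounds were
obtained by obstacle problems in \cite{OSS,CJLL}. Sharp bounds for
coordinate Riesz transforms, including bounds for the truncated second
moment, were obtained by a Bellman function in \cite{BHV}.

\begin{theorem}\label{thm}
For every real $f\in L^1(M)$ and every $\lambda>0$,
\begin{equation}\label{eq:main}
 \lambda\,\mu\{\sg(f)>\lambda\}
 \le\frac1\lambda\int_M\min\{\sg(f),\lambda\}^2\dd\mu
 \le\sqrt\pi\,\|f\|_1 .
\end{equation}
In particular, $\sg(f)$ is finite almost everywhere.
\end{theorem}

Since $\sqrt\pi<2$, this contains \eqref{eq:old}. As in \cite{LLL},
stochastic completeness is not assumed.

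\paragraph{The idea.}
Take $\lambda=1$ and ignore truncations. Put
$\sigma=|DU|^2/\max\{1,\sg(f)^2\}$, so that the integral in \eqref{eq:main}
equals $\iint t\sigma$. On each vertical line we have
$\int t\sigma\dd t\le1$, and this alone forces the Green potential $w$ of
$\sigma$ to be at most $\pi/2$. Each of the functions
\[
 \tfrac12U^2,\qquad AU-w,\qquad -AU-w
\]
satisfies $Lv\ge\sigma$. If $A>\sqrt\pi$, the first is not the largest on
$\{|U|=A\}$, so it can be dropped from their maximum where $|U|\ge A$.
This gives a function $B$ with $LB\ge\sigma$ and $0\le B\le A|U|$.
Integrating against $t$ yields $\iint t\sigma\le A\|f\|_1$.

\paragraph{What is new.}
The argument and the constant are new. The proof in \cite{LLL} derives a
Poisson maximal inequality from the Hopf--Dunford--Schwartz ergodic theorem.
It then differentiates a smoothed entropy twice along the $L^2$ orbit to
obtain an energy estimate. Finally it splits the level set according to the
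maximal function and optimizes the splitting height. Here the maximal
inequality and the ergodic theorem behind it are replaced by the pointwise
computation \eqref{eq:cosines}. There is no splitting, and a single integral
estimate remains. The gain cannot come from streamlining the earlier scheme:
by \cite[Remark~4.3]{LLL}, its two estimates alone give no constant below
$2\sqrt{C_P}$, which would be $2$ even if $C_P$ were $1$.

\paragraph{Sources of the ingredients.}
Bounding the Green potential of a measure whose projection has bounded
density is the idea of the classical proof of Hall's lemma; see
\cite[Chapter~12]{Duren}. The Green operator of $M_+$ is familiar from
Meyer's work \cite{Meyer}. The monotonicity \eqref{eq:mono} is well known
and is used, for example, by Mei \cite{Mei}. A function of $U$ that is
quadratic near zero and linear at infinity is used in \cite{LLL}. Coupling
it to a second variable follows Burkholder's method for martingale square
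functions; see \cite{Ose}. The cutoff argument in Lemma~\ref{lem:green} is
of the type used by Yau \cite{Yau}.

\section{Standard facts}

We may assume that $M$ is connected, since \eqref{eq:main} can be summed
over components. We write $v(t)=v(t,\cdot)$, and $\iint$ denotes integration
over $M_+$ with respect to $\mathrm dt\dd\mu$. Differential inequalities
are meant in the sense of distributions, so they are local statements.
Besides the spectral theorem, we use three textbook facts.

\medskip\noindent
\textbf{(F1) Subordination} \cite{Grig,Stein70}. The heat semigroup is
positivity preserving and contractive on $L^p(M)$ for $1\le p\le\infty$, and
\[
 P_t=\frac{t}{2\sqrt\pi}\int_0^\infty
 e^{-t^2/(4u)}u^{-3/2}e^{-u\Delta}\dd u .
\]
Hence $P_t$ has the same two properties. Since $e^{-t^2/(4u)}$ decreases
in $t$,
\begin{equation}\label{eq:mono}
 \frac\rho r\,P_rh\le P_\rho h\qquad(h\ge0,\ 0<\rho\le r).
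\end{equation}

\noindent
\textbf{(F2) Interior regularity} \cite{GT,Grig}. If
$v\in L^1_{\rm loc}(M_+)$ and $Lv$ is locally Lipschitz, then $v$ has a
$C^2$ representative, which is smooth if $Lv=0$. We always use this
representative. If solutions of $Lv=0$ converge in $L^1_{\rm loc}$, then
their gradients converge locally uniformly.

\medskip\noindent
\textbf{(F3) Maxima of subsolutions.} If $v_1,\dots,v_k\in C^2$ satisfy
$Lv_i\ge\sigma$ on an open set, then $L(\max_i v_i)\ge\sigma$ there.
(The functions $n^{-1}\log\sum_ie^{nv_i}$ satisfy the same inequality by
convexity, and they converge uniformly to $\max_iv_i$.)

\medskip
For $f\in L^2$ the spectral theorem gives $LU=0$. For $f\in L^1$, choose
$f_n\in L^1\cap L^2$ with $f_n\to f$ in $L^1$, and put $U_n(t)=P_tf_n$.
By (F1), $U_n\to U$ in $L^1_{\rm loc}(M_+)$, so $LU=0$. By (F2), $U$ is
smooth and
\begin{equation}\label{eq:conv}
 DU_n\to DU\quad\text{pointwise on }M_+ .
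\end{equation}

\section{Two lemmas}

Call a function $\sigma\ge0$ on $M_+$ \emph{admissible} if it is Lipschitz,
has compact support, and satisfies
\[
 \int_0^\infty s\,\sigma(s,x)\dd s\le1\qquad\text{for all }x\in M .
\]

\begin{lemma}\label{lem:potential}
If $\sigma$ is admissible, there is $w\in C^2(M_+)$ with $Lw=-\sigma$ and
$0\le w\le\pi/2$.
\end{lemma}

\begin{proof}
Using $L^2(M)$-valued integrals, define
\[
 G_{t,s}h=\frac12\int_{|t-s|}^{t+s}P_rh\dd r,\qquad
 w(t)=\int_0^\infty G_{t,s}\,\sigma(s)\dd s\ \ge0 .
\]
Substitute $r^2=t^2+s^2-2ts\cos\theta$ with $0<\theta<\pi$. Then
$r\dd r=ts\sin\theta\dd\theta$. Also $r\ge t\sin\theta$, because
$r^2=(s-t\cos\theta)^2+t^2\sin^2\theta$. For $h\ge0$, \eqref{eq:mono} gives
\begin{equation}\label{eq:cosines}
 G_{t,s}h=\frac s2\int_0^\pi\frac{t\sin\theta}{r}\,P_rh\dd\theta
 \le\frac s2\int_0^\pi P_{t\sin\theta}\,h\dd\theta .
\end{equation}
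The operators $P_{t\sin\theta}$ do not depend on $s$. Therefore
\[
 w(t)\le\frac12\int_0^\pi P_{t\sin\theta}
 \Bigl(\int_0^\infty s\,\sigma(s)\dd s\Bigr)\dd\theta\le\frac\pi2 .
\]

It remains to check the equation. For $\xi\ge0$, the Dirichlet Green
function of $-\partial_t^2+\xi^2$ on $(0,\infty)$ is
\[
 \frac12\int_{|t-s|}^{t+s}e^{-r\xi}\dd r
 =\frac{e^{-|t-s|\xi}-e^{-(t+s)\xi}}{2\xi},
\]
read as $\min\{t,s\}$ when $\xi=0$. So for every test function
$\varphi(t,x)=\phi(t)\eta(x)$, the spectral theorem gives
$\int_0^\infty G_{t,s}(L\varphi)(t)\dd t=-\varphi(s)$. Pair this with
$\sigma(s)$ and integrate in $s$. As $G_{t,s}$ is self-adjoint, we get
$\iint wL\varphi=-\iint\sigma\varphi$. Such products span a dense space of
test functions, so $Lw=-\sigma$. By (F2), $w\in C^2$.
\end{proof}

The second lemma integrates the inequality $LB\ge\sigma$ against $t$.

\begin{lemma}\label{lem:green}
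Let $\sigma$ be admissible. Let $B\ge0$ be locally Lipschitz on $M_+$ with
$LB\ge\sigma$. Suppose that $\|B(t)\|_1\le N$ and $\|B(t)\|_2\le N'$ for
almost every $t$, where $N,N'<\infty$. Then
\[
 \iint_{\{B>0\}}t\,\sigma\le N .
\]
\end{lemma}

\begin{proof}
Put $F(t)=\int_MB(t)\dd\mu$ and $m(t)=\int_{\{B(t)>0\}}\sigma(t)\dd\mu$.
We claim that $F''\ge m$.

For compact $M$ this follows by integrating $LB\ge\sigma$ over $M$.
In general we use cutoffs. Fix $o\in M$ and let
$\chi_j=\min\{1,(2-\operatorname{dist}(\cdot,o)/j)_+\}$. Then
$|d\chi_j|\le1/j$, and $\chi_j$ has compact support by completeness.
For $\varepsilon>0$ and $b\ge0$ put
\[
 \Psi(b)=\int_0^b\frac{u}{u+\varepsilon}\dd u,
 \qquad\text{so that}\quad 0\le\Psi(b)\le b,\quad \Psi''(b)>0,\quad
 \frac{\Psi'(b)^2}{\Psi''(b)}=\frac{b^2}{\varepsilon}.
\]
Let $0\le\phi\in C_c^\infty(0,\infty)$. Test $LB\ge\sigma$ against the
nonnegative, compactly supported Lipschitz function
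$\phi\chi_j^2\Psi'(B)$:
\begin{align*}
 \iint\phi\chi_j^2\Psi'(B)\sigma
 &\le-\iint\phi'\chi_j^2\,\partial_t[\Psi(B)]
  -\iint\phi\Bigl(\chi_j^2\Psi''(B)|DB|^2
  +2\chi_j\Psi'(B)\langle dB,d\chi_j\rangle\Bigr)\\
 &\le\iint\phi''\chi_j^2\Psi(B)+\frac1{\varepsilon j^2}\iint\phi B^2 .
\end{align*}
In the second line we integrated by parts in $t$ and completed the square.
Let $j\to\infty$ and then $\varepsilon\to0$. Dominated convergence gives
$\int\phi m\dd t\le\int\phi''F\dd t$, which is the claim.

Now put $K(t)=\int_t^\infty(s-t)m(s)\dd s$. This function is bounded,
vanishes for large $t$, and satisfies $K''=m$. Hence $F-K$ agrees almost
everywhere with a bounded convex function on $(0,\infty)$. Such a function
is nonincreasing. It is nonnegative for large $t$, and hence for all $t$.
Thus $K\le F\le N$ almost everywhere. Letting $t\to0$ gives
$\int_0^\infty s\,m(s)\dd s\le N$.
\end{proof}

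\section{Proof of the theorem}

\begin{proposition}\label{prop}
Let $f\in L^1\cap L^2$ be real, and let $\sigma$ be admissible with
$\sigma\le|DU|^2$. Then $\iint t\,\sigma\le\sqrt\pi\,\|f\|_1$.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{lem:potential}, fix $A>\sqrt\pi$, and define
\[
 B=\max\Bigl\{\tfrac12\min\{U^2,A^2\},\ \ AU-w,\ \ -AU-w\Bigr\}.
\]
This function is locally Lipschitz, and $0\le B\le A|U|$ because $w\ge0$.
Since $LU=0$,
\[
 L(\tfrac12U^2)=|DU|^2\ge\sigma,\qquad L(\pm AU-w)=\sigma .
\]
On the open set $\{|U|<A\}$, $B$ is the maximum of these three
subsolutions. On the open set $\{A|U|-w>A^2/2\}$, it is the maximum of the
last two. The two sets cover $M_+$, because $|U|\ge A$ implies
\[
 A|U|-w\ge A^2-\pi/2>A^2/2 .
\]
By (F3), $LB\ge\sigma$ on $M_+$.

Where $B=0$ we have $U=0$. The gradient $DU$ vanishes almost everywhere on
$\{U=0\}$, so $\sigma=0$ almost everywhere on $\{B=0\}$. By (F1),
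$\|B(t)\|_p\le A\|f\|_p$ for $p=1,2$ and almost every $t$.
Lemma~\ref{lem:green} therefore gives $\iint t\sigma\le A\|f\|_1$.
Let $A\downarrow\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The first inequality in \eqref{eq:main} is immediate. For the second,
replace $f$ by $f/\lambda$, so that $\lambda=1$. Take $f_n$ and $U_n$ as in
\eqref{eq:conv}. Take $\zeta_n\in C_c^\infty(M_+)$ with $0\le\zeta_n\le1$
and $\zeta_n\to1$ pointwise. Put
\[
 q_n(x)=\int_0^\infty\zeta_n|DU_n|^2\,t\dd t,\qquad
 \sigma_n=\frac{\zeta_n|DU_n|^2}{\max\{1,q_n\}}\le|DU_n|^2 .
\]
The function $q_n$ is smooth and
$\int_0^\infty t\sigma_n\dd t=\min\{q_n,1\}$, so $\sigma_n$ is admissible.
By Proposition~\ref{prop},
\[
 \int_M\min\{q_n,1\}\dd\mu\le\sqrt\pi\,\|f_n\|_1 .
\]
By \eqref{eq:conv} and Fatou's lemma in $t$, we have
$\sg(f)^2\le\liminf_n q_n$. Fatou's lemma in $x$ now gives \eqref{eq:main}.
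Letting $\lambda\to\infty$ in \eqref{eq:main} shows that
$\mu\{\sg(f)=\infty\}=0$.
\end{proof}

\begin{remark}
The constant $\sqrt\pi$ can be lowered to $\sqrt{1+\pi/2}=1.603\ldots$.
Indeed, for $\theta\ge\pi/2$ we have $r\ge t$ in \eqref{eq:cosines}, so
\eqref{eq:mono} bounds the integrand there by $\sin\theta\,P_th$. This gives
$w\le\frac12(\frac\pi2+1)$, and the proof of Proposition~\ref{prop} needs
only $A^2>2\sup w$. We do not claim that this constant is optimal.
\end{remark}

\end{document}
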